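\documentclass[amssymb,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Spin-induced noncommutative geometry to all orders\\ and the critical Coulomb coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
When the noncommutativity of the coordinates is tied to the spin, a potential written in those coordinates is known to contain the spin-orbit coupling as its first correction. In this paper we remove the restriction to low orders. We obtain the Weyl-ordered potential in closed form for every spin and every potential. For spin $1/2$, Pryce's coordinates, and no others, reproduce the positive-energy Dirac interaction up to a real spin-independent factor, which carries the Darwin term. In these coordinates we then treat the relativistic Coulomb problem without perturbation theory. The energy is bounded below if and only if $Ze^2/\hbar c\le 2/\pi$ for integer spin, and if and only if $Ze^2/\hbar c\le\pi/4$ for half-integer spin. For every half-integer spin we find the ground state at the critical coupling explicitly and show that its energy is exactly zero. Below that coupling the lowest energy vanishes as a square root, whose coefficient we compute.
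\end{abstract}
\maketitle

\section{Introduction}

Coordinates that fail to commute have entered physics by two routes. They have been postulated as a model of space at short distances \cite{snyder,reviews}, and atomic spectra have been used to test such models \cite{chaichian,gnatenko}. They also appear in ordinary relativistic kinematics: Pryce found that the components of the mass centre of a spinning system have a commutator proportional to its spin \cite{pryce}, and Fleming noticed that inserting such an operator in a central potential produces a spin-orbit term \cite{fleming}.

Colatto, Penna and Santos \cite{cps} joined the two routes by setting the noncommutativity vector equal to $\boldsymbol\theta=\hbar\bS/m^2c^2$. Their main result is that, to first order in $\boldsymbol\theta$, any central potential becomes
\be\label{first}
\widehat V\simeq V(r)+\frac{1}{2m^2c^2}\,\frac1r\frac{dV}{dr}\,\bS\cdot\bL .
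\ee
They also obtained a second-order correction to the kinetic energy, and argued that the deformation softens the Coulomb singularity.

The shift of the coordinates has also been studied as a Berry connection, for any spin and any velocity \cite{berard,chuu,bliokh}, and other spin-dependent algebras and star products have been constructed \cite{falomir,gomes}. Deriglazov and Pupasov-Maksimov used another of Pryce's centres to derive the Pauli Hamiltonian to order $c^{-2}$, and raised the question of comparing higher orders with the Dirac theory \cite{deriglazov}. Most recently, Tedesco and Colatto analyzed the exact covariant algebra and its transport in momentum space \cite{tedesco}. Their spin-orbit coupling is exact in the velocity but of first order in $\hbar$, and it excludes the Darwin term and higher gradients of the field. Expansions of this kind cannot decide what happens at a Coulomb singularity, where each term is more singular than the one before.

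In this paper we dispense with the expansion. We first replace (\ref{first}) by a closed formula, valid for any spin and for potentials that need not be central, and compare it with the positive-energy block of the Dirac interaction at all orders. Our principal result concerns the Coulomb potential in Pryce's coordinates. For every half-integer spin we prove the sharp inequality ($\hbar=c=1$)
\be\label{main}
\widehat{\left(\frac1r\right)}\;\le\;\frac4\pi\,\sqrt{p^2+m^2},
\ee
and we find all the states that saturate it. For commuting coordinates the best constant is $\pi/2$ \cite{herbst}, and we show that it remains $\pi/2$ for every integer spin. The closest earlier result is the sharp bound of Evans, Perry and Siedentop \cite{eps} for the Brown-Ravenhall operator \cite{br}, which is a different operator and has spin $1/2$. To our knowledge, the inequality (\ref{main}), the critical ground state and the threshold law derived below are new.

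In section II we define the coordinates and the ordering. In section III we sum the expansion of the potential, and in section IV we relate the sum to the Dirac theory. In section V we determine the critical Coulomb coupling, and in section VI the ground state. Section VII contains our conclusions.

\section{The spin-deformed coordinates}

We consider a particle of mass $m>0$ and spin $s$, set $\hbar=c=1$, and write $p=|\bp|$ and $E=E_p=\sqrt{p^2+m^2}$. States are functions $\psi(\bp)$ in $L^2(\mathbb R^3,d^3p;\mathbb C^{2s+1})$, on which $\bx=i\nabla_{\bp}$, $\bL=\bx\times\bp$ and $\bJ=\bL+\bS$. We denote by $\cD$ the space of smooth functions of $\bp$ with compact support. The deformed coordinates are
\be\label{coord}
\hx=\bx+a(p)\,\bp\times\bS ,
\ee
where $a$ is a real smooth function of $p^2$. A direct calculation gives $[\hat x_i,p_j]=i\delta_{ij}$ and
\be\label{alg}
[\hat x_i,\hat x_j]=-i\epsilon_{ijk}\theta_k,\qquad
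\boldsymbol\theta=(2a+pa')\,\bS-\Big(\frac{a'}{p}+a^2\Big)(\bp\cdot\bS)\,\bp .
\ee

The constant $a=1/2m^2$ is the choice of Ref.~\cite{cps}. It gives $\boldsymbol\theta=\bS/m^2-(\bp\cdot\bS)\bp/4m^4$, so that $\boldsymbol\theta$ is proportional to the spin only at leading order. Its relativistic completion is Pryce's centre of type (c) \cite{pryce,berard,bliokh},
\be\label{pryce}
a=\frac1{E(E+m)},\qquad \boldsymbol\theta=\frac{\bJ-\hx\times\bp}{E^2}.
\ee
Here $\boldsymbol\theta$ is exactly the angular momentum about the point $\hx$ divided by the squared energy. The two choices agree for $p\ll m$. With the second one, the boost generator of the Poincar\'e representation of mass $m$ and spin $s$ \cite{foldy} takes the form
\be\label{boost}
\tfrac12(\bx E+E\bx)+\frac{\bp\times\bS}{E+m}=E^{1/2}\,\hx\,E^{1/2}.
\ee

A function of noncommuting variables requires an ordering. We use throughout the Weyl ordering, which underlies the Moyal expansion in Ref.~\cite{cps}:
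\be\label{weyl}
V(\bx)=\int d^3k\,\widetilde V(\bk)\,e^{i\bk\cdot\bx}\quad\longmapsto\quad
\widehat V=\int d^3k\,\widetilde V(\bk)\,e^{i\bk\cdot\hx}.
\ee

\section{Potentials in the deformed space}

\subsection{General case}

The function $\psi_t=e^{it\bk\cdot\hx}\psi$ solves the transport equation
\be
(\partial_t+\bk\cdot\nabla_{\bp})\psi_t=i\,a(p)\,\bS\cdot(\bk\times\bp)\,\psi_t .
\ee
Its characteristics are the straight lines $\bp_t=\bq+t\bk$, along which $\bk\times\bp_t=\bk\times\bq$ is constant. The matrices on the right therefore commute along each line, and the equation is solved by an ordinary exponential. With $\bq=\bp-\bk$,
\be\label{transl}
(e^{i\bk\cdot\hx}\psi)(\bp)=U(\bp,\bq)\,\psi(\bq),\qquad U(\bp,\bq)=e^{i\Omega\,\bn\cdot\bS},
\ee
where
\be\label{omega}
\bn=\frac{\bp\times\bq}{|\bp\times\bq|},\qquad
\Omega=|\bp\times\bq|\int_0^1 a\big(|\bq+t(\bp-\bq)|\big)\,dt ,
\ee
and $U=1$ if $\bp\times\bq=0$. The solution $\psi_t$ defines a unitary group that preserves $\cD$, so $\bk\cdot\hx$ is essentially self-adjoint on $\cD$. Straight-line factors of this type are familiar from the magnetic Weyl calculus \cite{mantoiu}, from massless particles \cite{skagerstam}, and from spin-dependent shifts linear in the momentum \cite{gomes}.

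For $\phi,\psi\in\cD$, the matrix element $\langle\phi,e^{i\bk\cdot\hx}\psi\rangle$ is smooth and compactly supported in $\bk$. Hence (\ref{weyl}) defines a quadratic form on $\cD$ for every tempered distribution $V$. This covers the Coulomb, oscillator, logarithmic and Yukawa potentials. \emph{For every spin and every such potential, the exact kernel is}
\be\label{kernel}
\langle\bp|\widehat V|\bq\rangle=\widetilde V(\bp-\bq)\;e^{i\Omega\,\bn\cdot\bS}.
\ee
For the coordinates of Ref.~\cite{cps} the angle is $\Omega=|\bp\times\bq|/2m^2$. For Pryce's coordinates we show in section IV that
\be\label{angle}
\tan\frac\Omega2=\frac{|\bp\times\bq|}{(E_p+m)(E_q+m)+\bp\cdot\bq},\qquad 0\le\Omega<\pi .
\ee

\subsection{Low momenta}

Expanding (\ref{angle}) at fixed momenta, we find
\be\label{expand}
U=1+\frac{i\,\bS\cdot(\bp\times\bq)}{2m^2}
-\frac{[\bS\cdot(\bp\times\bq)]^2}{8m^4}
-\frac{i\,(p^2+q^2+\bp\cdot\bq)\,\bS\cdot(\bp\times\bq)}{8m^4}+O(m^{-6}).
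\ee
Since $\bp\times\bq=(\bp-\bq)\times\bq$, the second term contributes $\bS\cdot(\nabla V\times\bp)/2m^2$ to $\widehat V$. For a central potential this is (\ref{first}). For $s=1/2$ and $V=m\omega_0^2r^2/2$, the third term contributes $\omega_0^2p^2/16m^3$, which is the kinetic correction found for the oscillator in Ref.~\cite{cps}. The fourth term is of the same order, and it is missed when $a$ is taken constant.

From here on we use Pryce's coordinates (\ref{pryce}).

\section{Noncommutative potential and Dirac theory}

Let $s=1/2$. The positive-energy Dirac spinors are the columns of the $4\times2$ matrix
\be
u(\bp)=\frac1{\sqrt{2E(E+m)}}\begin{pmatrix}E+m\\ \boldsymbol\sigma\cdot\bp\end{pmatrix}.
\ee
An ordinary potential restricted to these states has the kernel $\widetilde V(\bp-\bq)\,u^\dagger(\bp)u(\bq)$. We introduce the unit vector $\nu(\bp)=(m,\bp)/E$ of Euclidean $\mathbb R^4$ and the matrices $\Gamma=(\beta,\boldsymbol\alpha)$, so that $u^\dagger u=1$ and $uu^\dagger=(1+\Gamma\cdot\nu)/2$.

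Along the segment $\bp_t=\bq+t(\bp-\bq)$ the vectors $(m,\bp_t)$ stay in a plane. Thus $\nu$ runs along a great circle,
\be
\nu(\bp_t)=\nu(\bq)\cos\gamma_t+\nu_\perp\sin\gamma_t,\qquad 0\le\gamma_t<\pi,
\ee
where $\nu_\perp$ is a unit vector orthogonal to $\nu(\bq)$. Define
$\chi=[\cos(\gamma_t/2)+\sin(\gamma_t/2)\,\Gamma\cdot\nu_\perp]\,u(\bq)$. Using $\Gamma\cdot\nu(\bq)\,u(\bq)=u(\bq)$, we obtain
\be
\frac{1+\Gamma\cdot\nu(\bp_t)}2\,u(\bq)=\cos\frac{\gamma_t}2\;\chi,\qquad
\frac{1-\Gamma\cdot\nu(\bp_t)}2\,u(\bq)=-2\sin\frac{\gamma_t}2\;\frac{d\chi}{d\gamma_t}.
\ee
The first relation says that $\chi=u(\bp_t)W_t$, with $W_t=u^\dagger(\bp_t)u(\bq)/\cos(\gamma_t/2)$. The second says that $\dot\chi$ has negative energy, so $u^\dagger(\bp_t)\dot\chi=0$. Together they give $\dot W_t=-u^\dagger\dot u\,W_t$. From the explicit form of $u$,
\be
u^\dagger\dot u=\frac{i\,\boldsymbol\sigma\cdot(\bp_t\times\dot\bp_t)}{2E(E+m)}=-i\,a(|\bp_t|)\,\bS\cdot(\bp\times\bq).
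\ee
Since $W_0=1$, it follows that $W_1=U(\bp,\bq)$. We have thus shown that
\be\label{dirac}
u^\dagger(\bp)u(\bq)=\cos\frac{\gamma}2\;U(\bp,\bq),\qquad
\cos\frac\gamma2=\sqrt{\frac{E_pE_q+m^2+\bp\cdot\bq}{2E_pE_q}} .
\ee
The left side is a positive multiple of $(E_p+m)(E_q+m)+\bp\cdot\bq+i\boldsymbol\sigma\cdot(\bp\times\bq)$, whose scalar part is positive. By continuity this proves (\ref{angle}). That formula holds for every spin, because the angle (\ref{omega}) does not depend on $s$.

The property (\ref{dirac}) determines the coordinates. Take any operator $\bx+\mathbf A(\bp)$, with $\mathbf A$ a smooth Hermitian $2\times2$ matrix field. Its exponential has the form (\ref{transl}) with a smooth unitary factor $U'=1+i(\bp-\bq)\cdot\mathbf A(\bq)+O(|\bp-\bq|^2)$. If $u^\dagger(\bp)u(\bq)$ is a real multiple of $U'$, then $U'=\pm U$, and continuity selects the upper sign. The linear term then gives $\mathbf A=\bp\times\bS/E(E+m)$. Therefore \emph{Pryce's coordinates, and no others of this form, reproduce the positive-energy Dirac interaction to all orders up to a real spin-independent factor.}

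At low momenta this factor is $1-|\bp-\bq|^2/8m^2+\dots$, which yields the Darwin term $\nabla^2V/8m^2$. For elastic scattering through an angle $\vartheta$, its square is the Mott factor $1-(p/E)^2\sin^2(\vartheta/2)$. The noncommutativity thus accounts for all the spin dependence of the projected interaction and for none of the Darwin term. Equation (\ref{dirac}) is a matrix instance of the geodesic rule for geometric phases \cite{samuel}. Its infinitesimal content is the known Berry connection and quantum metric of the Dirac doublet \cite{berard,guo}.

\section{Noncommutative effects on the Coulomb problem}

We return to arbitrary spin and study the Hamiltonian
\be\label{ham}
H_g=E-gC,\qquad
(C\psi)(\bp)=\frac1{2\pi^2}\int d^3q\,\frac{U(\bp,\bq)\,\psi(\bq)}{|\bp-\bq|^2},
\ee
where $g=Ze^2\ge0$ and $C$ is the Weyl-ordered form of $1/r$. For $\psi\in\cD$ the function $C\psi$ is bounded and is $O(p^{-2})$, so $H_g$ is a symmetric operator on $\cD$. It commutes with rotations. When it is bounded below, we use its Friedrichs extension.

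The usual tool for such operators is the Mellin transform \cite{herbst,eps}, which diagonalizes them only at $m=0$. We use instead harmonic analysis on the Lorentz group, a method known from the quasipotential approach \cite{kadyshevsky}. Because of (\ref{boost}), it diagonalizes the ratio of potential to kinetic energy at any mass.

\subsection{The potential as an average of boosts}

Let $\cK=L^2(\mathbb R^3,d^3p/E;\mathbb C^{2s+1})$. Multiplication by $E^{1/2}$ maps the space of states unitarily onto $\cK$. By (\ref{boost}), $\cK$ carries a unitary representation of $SL(2,\mathbb C)$ with generators
\be\label{gen}
\bJ=\bL+\bS,\qquad \bN=E\,\hx=iE\nabla_{\bp}+\frac{\bp\times\bS}{E+m}.
\ee
For a unit vector $\boldsymbol\omega$, the operators $\boldsymbol\omega\cdot\bN$ and $\boldsymbol\omega\cdot\hx$ differ by a scalar factor, which only changes the parameter along the characteristics. Therefore
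\be
(e^{i\xi\boldsymbol\omega\cdot\bN}F)(\bp)=U(\bp,\bq)F(\bq),\qquad
\bq=\bp-t\boldsymbol\omega,\qquad d\xi=\frac{dt}{E_q}.
\ee
We now integrate over all boosts. Since $d^2\omega\,dt=d^3q/|\bp-\bq|^2$,
\be\label{B}
B\equiv\frac1{2\pi^2}\int_{S^2}d^2\omega\int_0^\infty d\xi\;e^{i\xi\boldsymbol\omega\cdot\bN},\qquad
(BF)(\bp)=\frac1{2\pi^2}\int\frac{d^3q}{E_q}\,\frac{U(\bp,\bq)F(\bq)}{|\bp-\bq|^2}.
\ee
To each $\psi\in\cD$ we associate $F=E\psi$. Then $BF=C\psi$, and
\be\label{forms}
\langle\psi,E\psi\rangle=\|F\|_{\cK}^2,\qquad \langle\psi,C\psi\rangle=\langle F,BF\rangle_{\cK}.
\ee
The operator $B$ is built from Lorentz transformations alone, so it can be evaluated in each irreducible representation separately.

\subsection{Eigenvalues}

We use the following standard facts \cite{naimark,joos}. The principal series representation $\pi_{h\tau}$, with $h\in\{-s,-s+1,\dots,s\}$ and $\tau$ real, is obtained by letting the generators (\ref{gen}) with $m=0$ act on functions satisfying
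\be
\frac{\bS\cdot\bp}{p}\,F=hF,\qquad F(\lambda\bp)=\lambda^{-1+i\tau}F(\bp)\quad(\lambda>0),
\ee
with the $L^2$ norm of the unit sphere. It contains each angular momentum $j=|h|,|h|+1,\dots$ exactly once. For $m>0$, the representation on $\cK$ is a direct integral of these $\pi_{h\tau}$.

At $m=0$ the angle (\ref{omega}) is the angle $\vartheta$ between $\bp$ and $\bq$. Formula (\ref{B}) remains valid, since the lines through the origin form a null set. For $p=1$ the radial integral in it is
\be\label{radial}
\int_0^\infty\frac{q^{i\tau}\,dq}{1+q^2-2q\cos\vartheta}=\frac{\pi}{\sin\vartheta}\,\frac{\sinh\tau(\pi-\vartheta)}{\sinh\pi\tau}.
\ee
Taking absolute values inside (\ref{B}) gives the symmetric kernel $(\pi-\vartheta)/(2\pi^2\sin\vartheta)$ on the sphere, whose integral is $\pi/2$. By Schur's test, the integral defining $B$, cut off at any finite $\xi$, has norm at most $\pi/2$ in every $\pi_{h\tau}$, and it converges weakly when the cutoff is removed. By dominated convergence, $B$ is bounded on $\cK$ and is the direct integral of its values in the $\pi_{h\tau}$.

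As $B$ commutes with rotations, it acts on the multiplet $j$ of $\pi_{h\tau}$ as a number $\Phi_{jh}(\tau)$. We compute this number at the north pole $\mathbf e_3$. There $L_3F=0$, so $F=|j,h\rangle$ is the only member of the multiplet that does not vanish at $\mathbf e_3$. For a unit vector $\bq$, the rotation through $\vartheta$ about $\bn$ takes $\mathbf e_3$ to $\bq$. Hence
\be
U(\mathbf e_3,\bq)F(\bq)=(e^{i\vartheta\bn\cdot\bJ}F)(\mathbf e_3)
=\langle j,h|e^{i\vartheta J_2}|j,h\rangle\,F(\mathbf e_3)
=\sum_{\mu=-j}^{j}w_\mu\cos(\mu\vartheta)\,F(\mathbf e_3).
\ee
Here $w_\mu=w_{-\mu}$ is the probability that $J_2=\mu$ in the state $|j,h\rangle$, and we have used $\bn\perp\mathbf e_3$. Inserting this and (\ref{radial}) in (\ref{B}), we obtain all the eigenvalues:
\be\label{eigen}
\Phi_{jh}(\tau)=\sum_\mu w_\mu\int_0^\pi\frac{\sinh\tau(\pi-\vartheta)}{\sinh\pi\tau}\cos(\mu\vartheta)\,d\vartheta
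=\sum_\mu w_\mu\,\frac{\tau\,(\cosh\pi\tau-\cos\pi\mu)}{(\tau^2+\mu^2)\sinh\pi\tau}.
\ee
They are nonnegative, so $C\ge0$.

\subsection{The critical coupling}

The ratio of hyperbolic sines in (\ref{eigen}) is at most $(\pi-\vartheta)/\pi$. Thus $\Phi_{jh}\le\pi/2$ in all cases. For integer spin the value $\pi/2$ is reached at $j=h=\tau=0$.

For half-integer spin every $\mu$ is a half-integer, and the term of index $\mu$ in (\ref{eigen}) becomes $\tau\coth(\pi\tau)/(\tau^2+\mu^2)$. The expansion $\pi\tau\coth\pi\tau=1+\sum_{n\ge1}2\tau^2/(\tau^2+n^2)$ implies
\be\label{coth}
1+\frac{\pi^2\tau^2}3-\frac{\pi^4\tau^4}{45}\;\le\;\pi\tau\coth\pi\tau\;\le\;1+\frac{\pi^2\tau^2}3 .
\ee
Because $\pi^2/3<4$, the terms with $|\mu|=1/2$ are at most $4/\pi$. Those with $|\mu|\ge3/2$ are at most $\pi/3$, which is smaller. Thus $\Phi_{jh}\le4/\pi$, with equality at $j=|h|=1/2$ and $\tau=0$.

Let $1/g_c$ denote the maximum of $\Phi_{jh}(\tau)$ in either case. By (\ref{forms}), $C\le E/g_c$.

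To see that this cannot be improved, take $g>g_c$ and first set $m=0$. Let $F=p^{-1}v(\ln p)\,Y(\bp/p)$, where $v$ is smooth with compact support and $Y$ is a normalized angular function with $j=h=0$ or $j=h=1/2$, according to the spin. Fourier transformation in $\ln p$ decomposes $F$ into homogeneous functions. The energy of $\psi=F/p\in\cD$ is therefore $\int[1-g\Phi_{jh}(\tau)]\,|\widetilde v(\tau)|^2d\tau$, with $\widetilde v$ the unitary Fourier transform of $v$. This is negative once $v$ is dilated enough to concentrate $\widetilde v$ near $\tau=0$.

Now restore the mass and put $\psi_\lambda(\bp)=\lambda^{-3/2}\psi(\bp/\lambda)$. Then $\lambda^{-1}\langle\psi_\lambda,H_g\psi_\lambda\rangle$ is the energy of $\psi$ at mass $m/\lambda$. As $\lambda\to\infty$ it tends to the negative massless value by dominated convergence, since $U$ is unitary and converges almost everywhere by (\ref{angle}). So $H_g$ is unbounded below.

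We conclude that \emph{$H_g$ is bounded below if and only if $g\le g_c$, where}
\be\label{gc}
g_c=\begin{cases}2/\pi,& s=0,1,2,\dots\\[2pt] \pi/4,& s=\frac12,\frac32,\frac52,\dots\end{cases}
\ee
\emph{and in that case $H_g\ge(1-g/g_c)E$.} In particular, (\ref{main}) holds and is sharp.

In the next section we also need the fact that, for half-integer spin, only $j=1/2$ becomes critical. Let $w$ be the total weight of the indices $|\mu|\ge3/2$. Then
\be
\tfrac12\big[j(j+1)-h^2\big]=\langle j,h|J_2^2|j,h\rangle\le\tfrac14+wj^2 .
\ee
The resulting lower bound on $w$ is positive for each $j\ge3/2$, and it tends to $1/2$ as $j\to\infty$ because $|h|\le s$. Hence $w$ is bounded away from zero. Since $\Phi_{jh}\le4/\pi-w\,(4/\pi-\pi/3)$, there is a constant $c_s>0$ such that
\be\label{gap}
H_g\ge c_s\,m\qquad\text{for } j\ge3/2 \text{ and } g\le\pi/4 .
\ee

As a check on the method, we may insert the Dirac factor of (\ref{dirac}), which is $\cos(\vartheta/2)$ at $m=0$. For $j=h=1/2$ and $\tau=0$ the integral in (\ref{eigen}) becomes $\pi^{-1}\int_0^\pi(\pi-\vartheta)\cos^2(\vartheta/2)\,d\vartheta=\pi/4+1/\pi$. This is the constant of Ref.~\cite{eps}.

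\subsection{Yukawa potential}

The Fourier transforms of $1/r$ and $e^{-Mr}/r$ differ by $M^2/[2\pi^2k^2(k^2+M^2)]$, whose integral is $M$. Since $e^{i\bk\cdot\hx}$ is unitary, the two Weyl-ordered potentials differ by an operator of norm at most $M$. The critical couplings (\ref{gc}) therefore hold for the Yukawa potential as well.

\section{The ground state}

In this section $s$ is a half-integer. We write
\be
\kappa=s+\tfrac12,\qquad \delta=1-\frac{4g}\pi\ge0,\qquad b=4-\frac{\pi^2}3,
\ee
and we denote by $\cE(g)$ the bottom of the spectrum of $H_g$, rest energy included. By (\ref{gap}), energies near zero can occur only for $j=1/2$. We work in that sector, at fixed $J_3$.

\subsection{Radial form of the energy}

Consider the Casimir operator $D=2\bN\cdot\bJ$. From (\ref{gen}), using $\bL=-i\bp\times\nabla_{\bp}$ and $(\bp\times\bS)\cdot\bS=i\,\bp\cdot\bS$, we find
\be\label{casimir}
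D=2i\Big[m\,\bS\cdot\nabla_{\bp}+\frac{\bS\cdot\bp}{E+m}\,(\bp\cdot\nabla_{\bp}+1)\Big].
\ee
Setting $m=0$ shows that $D=-2h\tau$ in $\pi_{h\tau}$. Multiplication by $-2h\tau$ in the direct integral is thus a self-adjoint operator on $\cK$ that agrees with (\ref{casimir}) on $\cD$, and we use the same letter for it. For $j=1/2$ only $h=\pm1/2$ occurs, so $D^2=\tau^2$. Equations (\ref{forms}) and (\ref{eigen}) now give
\be\label{energy}
\langle\psi,H_g\psi\rangle=\delta\|F\|_{\cK}^2+(1-\delta)\langle F,\Lambda(D)F\rangle_{\cK},\qquad
\Lambda(\tau)=1-\frac{\pi\tau\coth\pi\tau}{1+4\tau^2},
\ee
and (\ref{coth}) implies
\be\label{Lambda}
\frac{b\,\tau^2}{1+4\tau^2}\le\Lambda(\tau)\le b\,\tau^2+\frac{\pi^4}{45}\,\tau^4 .
\ee

The sector contains two orbital momenta, $l=s\mp1/2$, with normalized spin spherical harmonics $\cY_\mp$. The operator $2\bS\cdot\bp/p$ commutes with $\bJ$, has odd parity, and has square one on this sector. We may therefore choose $\cY_+=(2\bS\cdot\bp/p)\,\cY_-$.

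The functions $p^{\kappa-1}\cY_-$ and $p^{-\kappa-1}\cY_+$ are harmonic for $p>0$. Their gradients have orbital momenta $s-3/2$ and $s+3/2$ respectively (the first gradient vanishes if $s=1/2$). Neither value can couple with $s$ to give $j=1/2$, so the scalar operator $\bS\cdot\nabla_{\bp}$ annihilates both functions. It follows that
\be
2\bS\cdot\nabla_{\bp}\Big(\frac vp\,\cY_\mp\Big)=\frac1p\Big(\frac{dv}{dp}\mp\frac{\kappa v}p\Big)\cY_\pm .
\ee
We introduce the rapidity by $p=m\sinh\eta$, and write $F=(v_-\cY_-+v_+\cY_+)/p$. Then (\ref{casimir}) becomes
\be\label{Drad}
DF=\frac ip\Big[\Big(\frac{dv_-}{d\eta}-\frac{\kappa\,v_-}{\sinh\eta}\Big)\cY_+
+\Big(\frac{dv_+}{d\eta}+\frac{\kappa\,v_+}{\sinh\eta}\Big)\cY_-\Big],
\ee
and the two norms are
\be\label{norms}
\|F\|_{\cK}^2=\int_0^\infty\big(|v_-|^2+|v_+|^2\big)d\eta,\qquad
\|\psi\|^2=\int_0^\infty\frac{|v_-|^2+|v_+|^2}{m\cosh\eta}\,d\eta .
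\ee

The regular solution of $DF=0$ is $v_+=0$ and $v_-=\rho(\eta)\equiv\tanh^\kappa(\eta/2)$. The function $\rho$ increases from $0$ to $1$, so this $F$ does not belong to $\cK$. The state $\psi=F/E$ is nevertheless smooth and normalizable:
\be\label{psi0}
\psi_0(\bp)=\frac{p^{\,s-1/2}}{E\,(E+m)^{s+1/2}}\;\cY_-,\qquad
\|\psi_0\|^2=\frac{I_s}m,\qquad I_s=2\int_0^1\frac{t^{2s+1}}{1+t^2}\,dt .
\ee

\subsection{Upper bound}

Let $\zeta$ be a real smooth function of compact support on $[0,\infty)$, equal to $1$ near the origin. Put $\psi_\epsilon=\zeta(\epsilon\eta)\psi_0\in\cD$ and $F_\epsilon=E\psi_\epsilon$. By (\ref{Drad}), the radial functions of $DF_\epsilon$ and $D^2F_\epsilon$ are, up to phases,
\be
\epsilon\,\zeta'(\epsilon\eta)\,\rho\qquad\text{and}\qquad
\Big[\epsilon^2\zeta''(\epsilon\eta)+\frac{2\kappa\epsilon\,\zeta'(\epsilon\eta)}{\sinh\eta}\Big]\rho .
\ee
Both are supported where $\eta$ is of order $1/\epsilon$. Equations (\ref{energy}) and (\ref{Lambda}) then yield
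\be\label{upper}
0\le\langle\psi_\epsilon,H_g\psi_\epsilon\rangle\le\frac\delta\epsilon\int_0^\infty\zeta^2+b\,\epsilon\int_0^\infty\zeta'^{\,2}+O(\epsilon^3).
\ee

For $\delta=0$ the right side tends to zero with $\epsilon$, while $\psi_\epsilon\to\psi_0$ in norm. Hence $\psi_0$ lies in the domain of the closed nonnegative form of $H_{\pi/4}$, and the form vanishes on it. This means that $H_{\pi/4}\psi_0=0$.

For $\delta>0$ we choose $\epsilon=\sqrt{\delta/b}$. By approximating a decaying exponential, $\int_0^\infty(\zeta^2+\zeta'^{\,2})$ can be made arbitrarily close to $1$. Dividing (\ref{upper}) by $\|\psi_\epsilon\|^2$, we obtain
\be\label{limsup}
\limsup_{\delta\to0}\frac{\cE(g)}{\sqrt\delta}\le\frac{m\sqrt b}{I_s}.
\ee

\subsection{Lower bound and uniqueness}

The mechanism is the one behind weakly bound states in one dimension \cite{simon}. Let $\delta_n\ge0$ tend to zero, and let $\psi_n\in\cD$ be normalized states of our sector whose energies $\cE_n=\langle\psi_n,H_{g_n}\psi_n\rangle$ tend to zero. Put $F_n=E\psi_n$ and $G_n=(1+4D^2)^{-1}F_n$. The spectral theorem, (\ref{energy}) and the lower bound in (\ref{Lambda}) give
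\be\label{smooth}
\delta_n\|G_n\|_{\cK}^2+b\|DG_n\|_{\cK}^2\le\frac{\cE_n}{1-\delta_n},\qquad
\|F_n-G_n\|_{\cK}^2\le\frac{4\,\cE_n}{b\,(1-\delta_n)} .
\ee
Write the radial functions of $G_n$ as $v_-=\rho\,y_n$ and $v_+=z_n/\rho$. Since $G_n$ is in the domain of $D$, equation (\ref{Drad}) holds for it in the sense of distributions, and
\be
\|DG_n\|_{\cK}^2=\int_0^\infty\big(\rho^2|y_n'|^2+\rho^{-2}|z_n'|^2\big)d\eta .
\ee
Moreover $z_n(0)=0$, because $1/\rho$ is not square integrable at the origin. Fix $R>0$. The Cauchy-Schwarz inequality and the monotonicity of $\rho$ give
\be
\frac{|z_n(\eta)|^2}{\rho(\eta)^2}\le\eta\,\|DG_n\|_{\cK}^2,\qquad
\rho(\eta)^2\,|y_n(\eta)-y_n(R)|^2\le\frac{|\eta-R|}{\rho(R)^2}\,\|DG_n\|_{\cK}^2 .
\ee
We integrate these bounds against $d\eta/(m\cosh\eta)$ and use (\ref{norms}) and (\ref{smooth}). The result is
\be\label{conv}
\|\psi_n-y_n(R)\,\psi_0\|\to0,\qquad\text{and hence}\qquad |y_n(R)|^2\to\frac m{I_s}.
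\ee

By the definition of the Friedrichs extension, any normalized zero-energy state of $H_{\pi/4}$ in this sector is the limit of such a sequence with $\delta_n=0$. By (\ref{conv}), it is a multiple of $\psi_0$.

For $\delta_n>0$ we choose $\psi_n$ with $\cE_n\le\cE(g_n)+\delta_n$. This is possible within our sector for large $n$, and $\cE_n\to0$, by (\ref{gap}) and (\ref{limsup}). Keeping only the region $\eta>R$ in (\ref{smooth}), we have
\be
\frac{\cE_n}{1-\delta_n}\ge\rho(R)^2\int_R^\infty\big(\delta_n|y_n|^2+b|y_n'|^2\big)d\eta
\ge\rho(R)^2\sqrt{b\,\delta_n}\;|y_n(R)|^2 .
\ee
The last step uses $|y_n(R)|^2\le2\int_R^\infty|y_n||y_n'|\,d\eta$. Letting $n\to\infty$ and then $R\to\infty$ gives the lower bound that matches (\ref{limsup}).

We have proved the following. \emph{For every half-integer spin, the ground-state energy at $g=\pi/4$ is exactly zero, and the ground states are precisely the $j=1/2$ doublet (\ref{psi0}). As $g$ increases to $\pi/4$,}
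\be\label{law}
\cE(g)=\frac m{I_s}\,\sqrt{4-\frac{\pi^2}3}\;\sqrt{1-\frac{4g}\pi}\;\big[1+o(1)\big].
\ee

For spin $1/2$ we have $I_{1/2}=2-\pi/2$, and the ground state is a constant spinor times $1/E(E+m)$. The eigenvalue equation can then be checked by hand at $\bp=0$, where $U=1$:
\be
\frac\pi4\,(C\psi_0)(0)=\frac12\int_0^\infty\frac{dq}{E_q(E_q+m)}=\frac1{2m}=m\,\psi_0(0).
\ee
The table compares our results with those for the standard relativistic Coulomb operators.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Model & Critical coupling & Ground-state energy there\\
\hline
Commuting coordinates \cite{herbst,raynal} & $2/\pi$ & positive\\
Noncommutative, integer spin & $2/\pi$ & positive\\
Noncommutative, half-integer spin & $\pi/4$ & $0$\\
Brown-Ravenhall \cite{eps,tix} & $2/(\pi/2+2/\pi)$ & positive\\
Dirac & $1$ & $0$\\
\hline
\end{tabular}
\end{center}

\noindent
The last entry of the second row follows from the first row. Indeed, since $U$ is unitary, $\langle\psi,H_g\psi\rangle$ is never smaller than the commutative energy of the scalar function $|\psi(\bp)|$.

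\section{Conclusion}

The first-order relation between spin-induced noncommutativity and spin-orbit coupling is the leading term of an exact statement. For any spin, the deformation multiplies the kernel of the potential by a single spin rotation. For Pryce's coordinates and spin $1/2$, this rotation is the unitary part of the positive-energy Dirac vertex, and the remaining scalar factor contains the Darwin term.

The exact kernel also settles how far these coordinates soften the Coulomb singularity. The potential remains unbounded, and a large enough charge still causes collapse. For integer spin the threshold keeps its commutative value $2/\pi$, because a state of zero helicity is available at high momentum. For half-integer spin there is no such state, and the threshold rises to $\pi/4$ whatever the magnitude of the spin. The lowest energy then falls to zero as a square root, as the Dirac value $m\sqrt{1-g^2}$ does, and the limiting wave function is elementary.

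These results refer to the Weyl ordering, and those of sections IV--VI to Pryce's coordinates. Defining the potential as a function of the operator $\sqrt{\hx^2}$ gives a different model, which we have not treated. Since $H_g$ lacks the Darwin term and the negative-energy states, the value $\pi/4$ measures the effect of the noncommutative geometry alone and is not a prediction for real atoms. The excited levels and the coupling to magnetic fields remain open.

\end{document}
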